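\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\wh}{\widehat}
\newcommand{\e}{\varepsilon}

\begin{document}

\title[A Short Proof of Li's Paraproduct Estimates]
{A Short Proof of Li's Uniform Paraproduct Estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of X.~Li's uniform $L^{p_1}\times L^{p_2}\to L^r$ estimates
for paraproducts with two sequences of scales, in the whole range $r>1/2$.
It uses neither time-frequency analysis nor Hardy spaces, and its bounds are
independent of all scale parameters and logarithmic in the modulations.
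\end{abstract}
\maketitle

\section{Introduction}

Bilinear singular integrals are often studied by cutting them into paraproducts.
When the operator depends on a parameter, the paraproducts have to be estimated
uniformly in that parameter. This is the case for the bilinear Hilbert transforms
of Lacey and Thiele \cite{LT}, whose uniform theory began with Thiele \cite{T}.
The same need arises for the transform along a polynomial curve,
\[
 \textup{p.v.}\int_{\R} f_1(x-y)\,f_2(x-P(y))\,\frac{dy}{y},
\]
which samples its two inputs on different scales. With this operator in mind,
Li \cite{Li} considered paraproducts whose $j$-th term localizes $f_\ell$ to a
modulated frequency window of size $2^{L_\ell j+M_\ell}$. He proved that they map
$L^{p_1}\times L^{p_2}$ to $L^r$, uniformly in $M_1$ and $M_2$, whenever
$1<p_1,p_2<\infty$ and $1/r=1/p_1+1/p_2$.

For $L_1=L_2$ and $r>1$, the uniformity is due to Muscalu, Tao and Thiele
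\cite{MTT}. The main difficulty in \cite{Li} is the range $r\le 1$, which is
reached there by two long arguments with trees, sizes and BMO estimates.
Later treatments of this range rest on Hardy spaces. Bernicot \cite{B} proved
uniform Hardy space and weak type bounds for a class of multipliers that includes
the case $L_1=L_2$, using the square function description of $H^p$, Carleson
measures and a refinement of multilinear Calder\'on--Zygmund theory. See
\cite{GHKM} for the Hardy space approach to ordinary paraproducts. Recently Guo,
Li and Zhan \cite{GLZ} treated paraproducts of any number of functions with
distinct $L_\ell$, with constants that may depend on the $L_\ell$. Theirs is the
most direct earlier method that we know for unequal $L_\ell$. It reaches $r\le1$
through a reverse square function inequality in $L^r$, which in turn comes from
Peetre's maximal inequality, the Fefferman--Stein vector-valued inequality and
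the Littlewood--Paley characterization of $H^r$.

The purpose of this paper is to show that the range $r\le1$ follows from the
range $r>1$ by an elementary pointwise inequality. The paraproducts are not
bilinear Calder\'on--Zygmund operators with uniform constants, as Bernicot points
out. But each of the two factors satisfies a one-variable H\"ormander condition,
even after absolute values are summed over all scales. Hence, after a
Calder\'on--Zygmund decomposition of an input, the convolutions of its good part
form a bounded sequence, and those of its bad part form a summable sequence
outside a small set. This controls every term that contains a bad part, however
the scales of the two inputs are matched. The whole proof has three steps.
\begin{itemize}
\item A \emph{kernel estimate} in one variable absorbs the modulations at a
logarithmic cost.
\item A \emph{summation by parts} gives the bound $L^q\times L^q\to L^{q/2}$
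for $q>2$.
\item The \emph{pointwise inequality} turns this bound into an estimate for the
distribution function, which integrates to all the $L^r$ estimates at once.
\end{itemize}
Both theorems of \cite{Li} come out of the same argument, and no interpolation
theorem for bilinear operators is needed.

The first two steps are condensed forms of known arguments. The logarithmic bound
for shifted square functions can be found in Muscalu \cite[Theorem 5.1]{M} and
in \cite{GLZ}. Subtracting a standard cutoff, telescoping, and dominating partial
sums by a maximal function are devices used in \cite{MTT} and
\cite[Section 3]{Li}, and partly go back to \cite{T}. Decomposing both inputs into
good and bad parts is standard for bilinear Calder\'on--Zygmund operators
\cite{KS,GT}, and our last integration is the one in the proof of the
Marcinkiewicz theorem. What we add is the observation that the one-variable
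condition is enough for the third step, so that this step can replace both the
time-frequency analysis and the Hardy space theory.

\section{Main Results}

We write $\wh f(\xi)=\int f(x)e^{-2\pi ix\xi}dx$, and logarithms are to base $2$.
Let $\Phi_1,\Phi_2$ be Schwartz functions on $\R$, with $\wh\Phi_1$ supported in
$\{1/2\le|\xi|\le2\}$. Let $L_1,L_2$ be positive integers and let
$M_1,M_2,n_1,n_2\in\Z$. Put
\[
 \Phi_{\ell,j,n_\ell}(x)
 =2^{L_\ell j+M_\ell}\,\Phi_\ell\big(2^{L_\ell j+M_\ell}x+n_\ell\big),
 \qquad \ell=1,2,\quad j\in\Z .
\]
The Fourier transform of this function is
$e^{2\pi in_\ell\zeta}\,\wh\Phi_\ell(\zeta)$ with
$\zeta=2^{-L_\ell j-M_\ell}\xi$. The first paraproduct of \cite{Li} is
\begin{equation}\label{para}
 \Pi_{L_1,L_2,M_1,M_2,n_1,n_2}(f_1,f_2)
 =\sum_{j\in\Z}(\Phi_{1,j,n_1}*f_1)\,(\Phi_{2,j,n_2}*f_2).
\end{equation}
The second one, $\Pi_{L_1,L_2,M_1,M_2,m}$, is given by \eqref{para} with
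$\Phi_2=\Phi_1$ and $n_1=n_2=2^m$, where $m\ge0$ is an integer.

\begin{theorem}\label{thm1}
Let $1<p_1,p_2<\infty$ and $1/r=1/p_1+1/p_2$. For $f_1\in L^{p_1}$ and
$f_2\in L^{p_2}$ the series \eqref{para} converges unconditionally in $L^r$, and
\[
 \big\|\Pi_{L_1,L_2,M_1,M_2,n_1,n_2}(f_1,f_2)\big\|_r
 \le C\log(2+|n_1|)\log(2+|n_2|)\,\|f_1\|_{p_1}\|f_2\|_{p_2},
\]
where $C$ depends only on $p_1,p_2,\Phi_1,\Phi_2$.
\end{theorem}

\begin{theorem}\label{thm2}
For the same exponents and functions,
\[
 \big\|\Pi_{L_1,L_2,M_1,M_2,m}(f_1,f_2)\big\|_r
 \le C(1+m)^2\,\|f_1\|_{p_1}\|f_2\|_{p_2},
\]
where $C$ depends only on $p_1,p_2,\Phi_1$.
\end{theorem}

These statements contain Theorems 2.1 and 2.2 of \cite{Li}. In the former,
$\wh\Phi_2$ is supported in $[-1,1]$ with $\wh\Phi_2(0)=1$, the bound is
$C(1+|n_1|)^{10}(1+|n_2|)^{10}$, and $C$ may depend on $L_1,L_2$. In the latter,
the bound is $C_\e2^{\e m}$, under the extra hypothesis that
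$L_2j+M_2\ge L_1j+M_1+m$ for all $j$. We do not claim that our powers of the
logarithms are optimal.

We quote three classical results, all of which are in \cite{S}
(Chapters I--III and Appendix D).
\begin{itemize}
\item[(a)] \emph{The maximal theorem.} The uncentered Hardy--Littlewood maximal
operator $M$ is of weak type $(1,1)$ and is bounded on $L^p$ for $p>1$. If $\chi$
is a Schwartz function, then $|s\chi(s\,\cdot)*f|\le C_\chi Mf$ for all $s>0$.
\item[(b)] \emph{The Calder\'on--Zygmund theorem.} If $K$ is a Schwartz function
with $|\wh K|\le A$ and $\int_{|x|>2|y|}|K(x-y)-K(x)|\,dx\le A$ for all $y\neq0$,
then $\|K*f\|_p\le C_pA\|f\|_p$ for $1<p<\infty$.
\item[(c)] \emph{Khintchine's inequality.} For $1<p<\infty$ and finitely many
numbers $a_k$, the average of $|\sum\pm a_k|^p$ over all choices of signs is at
least $c_p(\sum|a_k|^2)^{p/2}$, where $c_p>0$.
\end{itemize}

Section \ref{large} treats large exponents and Section \ref{all} passes to all
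exponents. In these two sections the constants implied by $\lesssim$ depend only
on the Lebesgue exponents. The two theorems are read off in Section \ref{end}.

\section{A Summation by Parts Argument}\label{large}

For a kernel denoted by a lower case Greek letter, a subscript $k\in\Z$ stands for
dilation: $\theta_k(x)=2^k\theta(2^kx)$. We fix an even Schwartz function $\chi$
with $\wh\chi(\xi)=1$ for $|\xi|\le1$ and $\wh\chi(\xi)=0$ for $|\xi|\ge2$.

\begin{definition}\label{model}
Let $N\ge2$. A Schwartz function $\theta$ is an $N$-bump if
\[
 \|\theta\|_1+\|\theta'\|_1+N^{-1}\|x\,\theta(x)\|_1\le1 .
\]
A model paraproduct is an operator
\[
 \Pi(f_1,f_2)=\sum_{j\in J}(\phi_{\alpha_j}*f_1)\,(\psi_{\beta_j}*f_2),
\]
where $J\subset\Z$ is finite, $(\alpha_j)_{j\in\Z}$ and $(\beta_j)_{j\in\Z}$ are
strictly increasing sequences of integers, $\phi$ is an $N_1$-bump with $\wh\phi$
supported in $\{1/2\le|\xi|\le2\}$, and $\psi$ is an $N_2$-bump. We write
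$H_\ell=\log N_\ell\ge1$.
\end{definition}

\begin{lemma}\label{kernel}
Let $\theta$ be an $N$-bump. Then, for all $y\ne0$,
\begin{equation}\label{horm}
 \sum_{k\in\Z}\int_{|x|>2|y|}|\theta_k(x-y)-\theta_k(x)|\,dx\lesssim\log N .
\end{equation}
If moreover $\int\theta=0$, then for $1<p<\infty$, with $k$ ranging over any
finite subset of $\Z$,
\begin{equation}\label{LP}
 \Big\|\sum_k\theta_k*f\Big\|_p
 +\Big\|\Big(\sum_k|\theta_k*f|^2\Big)^{1/2}\Big\|_p\lesssim(\log N)\,\|f\|_p .
\end{equation}
\end{lemma}

\begin{proof}
Let $W(t)=\min\{t,1,N/t\}$. For $t>0$, the sum $\sum_{k}W(2^kt)$ consists of two
geometric tails and at most $1+\log N$ terms equal to $1$. So it is $O(\log N)$.

With $z=2^ky$, the $k$-th term in \eqref{horm} equals
$\int_{|x|>2|z|}|\theta(x-z)-\theta(x)|\,dx$. This is at most
$|z|\,\|\theta'\|_1\le|z|$, and also at most
$2\int_{|x|>|z|}|\theta|\le2\min\{1,N/|z|\}$. Hence it is at most $2W(2^k|y|)$,
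and \eqref{horm} follows.

If $\int\theta=0$, then
$|\wh\theta(\xi)|\le\min\{1/|\xi|,\,1,\,2\pi N|\xi|\}\le2\pi W(1/|\xi|)$, so
$\sum_k|\wh{\theta_k}|\lesssim\log N$. Thus (b) applies to every kernel
$\sum_k\pm\theta_k$, with $A\lesssim\log N$. Taking all signs positive bounds the
first term in \eqref{LP}. Averaging over the signs and using (c) bounds the
second.
\end{proof}

The next lemma is the usual estimate for products of a high frequency and a low
frequency.

\begin{lemma}\label{highlow}
Let $2<q<\infty$. For $k$ in a finite subset of $\Z$, let $v_k,w_k$ be Schwartz
functions with $\wh{v_k}$ supported in $\{2^{k-1}\le|\xi|\le2^{k+1}\}$ and
$\wh{w_k}$ supported in $\{|\xi|\le2^{k-2}\}$. Then
\[
 \Big\|\sum_kv_kw_k\Big\|_{q/2}\lesssim
 \Big\|\Big(\sum_k|v_k|^2\Big)^{1/2}\Big\|_q\,\Big\|\sup_k|w_k|\Big\|_q .
\]
\end{lemma}

\begin{proof}
The function $\eta=\chi_2-\chi_{-3}$ is even and has integral zero. We have
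$\wh{\eta_k}=1$ on $\{2^{k-2}\le|\xi|\le2^{k+2}\}$, and this set contains the
support of $\wh{v_kw_k}$. So for $h\in L^{(q/2)'}$,
\begin{align*}
 \Big|\int h\sum_kv_kw_k\Big|&=\Big|\int\sum_kv_kw_k\,(\eta_k*h)\Big|\\
 &\le\int\Big(\sum_k|v_k|^2\Big)^{1/2}\Big(\sup_k|w_k|\Big)
 \Big(\sum_k|\eta_k*h|^2\Big)^{1/2}.
\end{align*}
Now apply H\"older's inequality and \eqref{LP} for $\eta$, which is a constant
multiple of a $2$-bump.
\end{proof}

\begin{lemma}\label{banach}
If $\Pi$ is a model paraproduct and $2<q<\infty$, then
\[
 \|\Pi(f_1,f_2)\|_{q/2}\lesssim H_1H_2\,\|f_1\|_q\|f_2\|_q .
\]
\end{lemma}

\begin{proof}
Since $J$ is finite, we may assume by density that
$\wh{f_1},\wh{f_2}\in C_c^\infty$. Splitting $J$ into six parts, we may also
assume that its elements are congruent modulo $3$, and that either
$\beta_j\le\alpha_j$ for all $j\in J$ or $\beta_j>\alpha_j$ for all $j\in J$.
Put $\sigma=-3$ in the first case and $\sigma=3$ in the second.

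Let $u_j=\phi_{\alpha_j}*f_1$ and $u=\sum_{j\in J}u_j$. By \eqref{LP},
\begin{equation}\label{u}
 \|u\|_q+\Big\|\Big(\sum_{j\in J}|u_j|^2\Big)^{1/2}\Big\|_q\lesssim H_1\|f_1\|_q .
\end{equation}
Write $\psi=\theta+c\chi_\sigma$ with $c=\int\psi$. Then $|c|\le1$,
$\int\theta=0$, and $\theta$ is a bounded multiple of an $N_2$-bump. The sum
$\sum_{j\in J}u_j(\theta_{\beta_j}*f_2)$ obeys the required bound by the
Cauchy--Schwarz inequality, \eqref{u} and \eqref{LP}. It remains to estimate
\[
 R=\sum_{j\in J}u_j\,(\chi_{\beta_j+\sigma}*f_2).
\]

In the first case, $\chi_{\beta_j-3}*f_2$ has Fourier support in
$\{|\xi|\le2^{\alpha_j-2}\}$ and is $O(Mf_2)$. Lemma \ref{highlow}, with $k$
ranging over the $\alpha_j$, and \eqref{u} give
$\|R\|_{q/2}\lesssim H_1\|f_1\|_q\|f_2\|_q$.

In the second case, put $v_k=(\chi_k-\chi_{k-1})*f_2$. Then
$\chi_{\beta_j+3}*f_2=f_2-\sum_{k>\beta_j+3}v_k$, and so
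\[
 R=uf_2-\sum_kv_kw_k,\qquad\text{where}\quad
 w_k=\sum_{j\in J:\ \beta_j+3<k}u_j .
\]
Only finitely many products $v_kw_k$ are nonzero. Every $j$ that occurs in $w_k$
has $\alpha_j<k-3$, so the support conditions of Lemma \ref{highlow} hold. As
$(\beta_j)$ is increasing, a nonzero $w_k$ equals $\sum_{j\in J,\,j\le i}u_j$ for
some $i\in J$. This partial sum is $\chi_{\alpha_i+1}*u$, because
$\alpha_j\ge\alpha_i+3$ for all $j\in J$ with $j>i$. Hence
$\sup_k|w_k|\lesssim Mu$. By Lemma \ref{highlow} and \eqref{LP} for
$\chi-\chi_{-1}$, we get $\|R\|_{q/2}\lesssim\|u\|_q\|f_2\|_q$, and \eqref{u}
completes the proof.
\end{proof}

\section{Calder\'on--Zygmund Analysis}\label{all}

We now extend Lemma \ref{banach} to all exponents. The Fourier transform plays no
part in this section.

\begin{proposition}\label{main}
Let $1<p_1,p_2<\infty$ and $1/r=1/p_1+1/p_2$. Every model paraproduct satisfies
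\[
 \|\Pi(f_1,f_2)\|_r\lesssim H_1H_2\,\|f_1\|_{p_1}\|f_2\|_{p_2}.
\]
\end{proposition}

\subsection{Decomposition of one function}
Fix $q=2\max\{p_1,p_2\}$, and for $t>0$ set
\[
 E(f,t)=\int_\R\min\{1,\,Mf(x)/t\}^q\,dx .
\]

\begin{lemma}\label{CZ}
Let $f\in L^p$ with $1\le p<q$, let $t>0$, and let $\theta$ be an $N$-bump. Then
$f=g+b$, where $\|g\|_\infty\le2t$, $\|g\|_q^q\le(2t)^qE(f,t)$, and
\begin{equation}\label{bad}
 \Big|\Big\{\sum_{k\in\Z}|\theta_k*b|>t\log N\Big\}\Big|\lesssim E(f,t).
\end{equation}
\end{lemma}

\begin{proof}
Let $I$ range over the maximal dyadic intervals on which the average of $|f|$
exceeds $t$. These averages are at most $2t$. On each $I$ let $g$ be the average
of $f$ over $I$, and elsewhere let $g=f$. We have $Mf>t$ on $\bigcup I$, and
$|f|\le\min\{t,Mf\}$ almost everywhere off $\bigcup I$. Hence
\[
 \sum_I|I|\le E(f,t),\qquad |g|\le2\min\{t,Mf\}\quad\text{a.e.},
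\]
which gives both bounds for $g$.

The function $b=f-g$ is the sum of the functions $b_I=b\mathbf 1_I$, and
$\int b_I=0$, $\|b_I\|_1\le4t|I|$. If $c_I$ is the center of $I$, then
\[
 \theta_k*b_I(x)=\int_I\big(\theta_k(x-y)-\theta_k(x-c_I)\big)\,b_I(y)\,dy .
\]
For $x\notin3I$ and $y\in I$ we have $|x-c_I|>2|y-c_I|$. So \eqref{horm} yields
\[
 \int_{\R\setminus\bigcup3I}\ \sum_k|\theta_k*b|
 \lesssim(\log N)\sum_I\|b_I\|_1\lesssim t\,(\log N)\,E(f,t).
\]
Since $|\bigcup3I|\le3E(f,t)$, Chebyshev's inequality gives \eqref{bad}.
\end{proof}

\subsection{Proof of Proposition \ref{main}}
We may assume that $\|f_1\|_{p_1}=\|f_2\|_{p_2}=1$. Given $t_1,t_2>0$, write
$f_\ell=g_\ell+b_\ell$ by Lemma \ref{CZ} at height $t_\ell$, and put
\[
 B_1=\sum_{k\in\Z}|\phi_k*b_1|,\qquad B_2=\sum_{k\in\Z}|\psi_k*b_2| .
\]
For every $k$ we have $|\phi_k*g_1|\le2t_1$ and $|\psi_k*g_2|\le2t_2$. The
$\alpha_j$ are distinct, and so are the $\beta_j$. Expanding $\Pi$ by bilinearity,
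we therefore obtain the pointwise inequality
\begin{equation}\label{pointwise}
 |\Pi(f_1,f_2)|\le|\Pi(g_1,g_2)|+2t_2B_1+2t_1B_2+B_1B_2 .
\end{equation}

Write $E_\ell=E(f_\ell,t_\ell)$. By \eqref{bad}, outside a set of measure
$O(E_1+E_2)$ we have $B_1\le H_1t_1$ and $B_2\le H_2t_2$. There the last three
terms of \eqref{pointwise} add up to at most $5H_1H_2t_1t_2$. For the first term,
Chebyshev's inequality and Lemma \ref{banach} give
\[
 \big|\{|\Pi(g_1,g_2)|>H_1H_2t_1t_2\}\big|
 \lesssim\Big(\frac{\|g_1\|_q\|g_2\|_q}{t_1t_2}\Big)^{q/2}
 \lesssim(E_1E_2)^{1/2}\le E_1+E_2 .
\]
Choosing $t_\ell=\lambda^{1/p_\ell}$, we conclude that for every $\lambda>0$
\begin{equation}\label{dist}
 \big|\{|\Pi(f_1,f_2)|>6H_1H_2\lambda^{1/r}\}\big|
 \lesssim E(f_1,\lambda^{1/p_1})+E(f_2,\lambda^{1/p_2}).
\end{equation}
Now integrate in $\lambda$. For $a\ge0$ and $0<p<q$,
\[
 \int_0^\infty\min\{1,a\lambda^{-1/p}\}^q\,d\lambda=\frac{q}{q-p}\,a^p .
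\]
Hence, by Fubini's theorem and the maximal theorem,
\[
 (6H_1H_2)^{-r}\,\|\Pi(f_1,f_2)\|_r^r
 \lesssim\|Mf_1\|_{p_1}^{p_1}+\|Mf_2\|_{p_2}^{p_2}\lesssim1 .
\]
This proves the proposition. \qed

\medskip
We remark that the proof of \eqref{dist} also works when $p_1$ or $p_2$ equals
$1$, with any finite $q>\max\{2,p_1,p_2\}$. For $1\le p<q$, the maximal theorem
gives
\[
 E(f,t)=\int_0^1qs^{q-1}\,|\{Mf>st\}|\,ds\lesssim t^{-p}\|f\|_p^p .
\]
So model paraproducts also satisfy the endpoint estimates of weak type, such as
$L^1\times L^1\to L^{1/2,\infty}$, with norm $O(H_1H_2)$.

\section{Proof of Theorems \ref{thm1} and \ref{thm2}}\label{end}

Let $N_\ell=2+|n_\ell|$. Since
$\|x\,\Phi_\ell(x+n_\ell)\|_1\le\|x\,\Phi_\ell(x)\|_1+|n_\ell|\,\|\Phi_\ell\|_1$,
there is $c>0$, depending only on $\Phi_1$ and $\Phi_2$, such that
$\phi=c\,\Phi_1(\cdot+n_1)$ is an $N_1$-bump and $\psi=c\,\Phi_2(\cdot+n_2)$ is an
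$N_2$-bump. Take $\alpha_j=L_1j+M_1$ and $\beta_j=L_2j+M_2$. If $\Pi_J$ denotes
the part of the sum \eqref{para} over a finite set $J$, then $c^2\Pi_J$ is a model
paraproduct. By Proposition \ref{main}, every $\Pi_J$ satisfies the bound of
Theorem \ref{thm1}.

To pass to the limit, let $\delta>0$. Since $1<p_1<\infty$, there is a function
$h$ with $\wh h\in C_c^\infty(\R\setminus\{0\})$ and $\|f_1-h\|_{p_1}<\delta$.
Then $\phi_{\alpha_j}*h=0$ for all $j$ outside a finite set $J_0$. For every
finite $J$ disjoint from $J_0$,
\[
 \|\Pi_J(f_1,f_2)\|_r=\|\Pi_J(f_1-h,f_2)\|_r\le CH_1H_2\,\delta\,\|f_2\|_{p_2}.
\]
As $L^r$ is complete, the series \eqref{para} converges unconditionally in $L^r$,
and its sum obeys the same bound as the $\Pi_J$. This proves Theorem \ref{thm1}.

We have assumed nothing about $\Phi_2$ except that it is a Schwartz function. We
may therefore take $\Phi_2=\Phi_1$ and $n_1=n_2=2^m$. Since $\log(2+2^m)\le m+2$,
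this proves Theorem \ref{thm2}. \qed

\end{document}
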